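# A short proof of the sup-norm product quantization bounds for Gaussian processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Luschgy and Pagès on product quantization of continuous Gaussian processes on $[0,T]^d$ under the supremum norm. One elementary maximal inequality controls the whole remainder of the series expansion, in both regimes of the theorem and for every moment $r>0$. Equal quantization levels then give the stated rates, and the original design is checked in a few lines. As a by-product, the same inequality improves the rates by a power of $\log\log N$. The improved rate is exact for fractional Brownian motions and sheets.

## 1. Introduction

This paper concerns the approximation of a centered continuous Gaussian process $X=(X_t)_{t\in I}$, $I=[0,T]^d$, by a process with at most $N$ paths. The space $E=\mathcal C(I)$ carries the supremum norm $\|\cdot\|$. For a real or $E$-valued random variable $Y$ and $r\in(0,\infty)$, we write $\|Y\|_r=(\mathbb E\|Y\|^r)^{1/r}$. The minimal quantization error $e_{N,r}(Y)$ is the infimum of $\|Y-\widehat Y\|_r$ over all $\widehat Y$ taking at most $N$ values. A minimizer is called an $L^r$-optimal $N$-quantization (see Graf and Luschgy [5]).

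Let $\xi_1,\xi_2,\dots$ be independent standard normal variables. A sequence $(f_j)$ in $E$ is *admissible* for $X$ if $\sum_j\xi_jf_j$ converges a.s. in $E$ and has the law of $X$. We then identify $X$ with this sum. An *$L^r$-product $N$-quantization* of $X$ has the form
$$
\widehat X=\sum_{j=1}^m\widehat\xi_jf_j,\qquad N_1\cdots N_m\le N,
$$
where $\widehat\xi_j$ is an $L^r$-optimal $N_j$-quantization of $\xi_j$. The infimum of $\|X-\widehat X\|_r$ over all admissible sequences and all such $m,N_1,\dots,N_m$ is denoted by $e^{(\mathrm{prod})}_{N,r}(X)$.

Luschgy and Pagès [11, Theorem 2] bounded $e^{(\mathrm{prod})}_{N,r}(X)$ under polynomial conditions on the size and the Hölder constants of the $f_j$. Their result is Theorem 2 below. They cut the remainder of the series into dyadic blocks and discretize each block on its own grid. The blocks are reassembled using Anderson's inequality and the equivalence of Gaussian moments, and the smoother regime needs a second argument based on the entropy integral. The levels $N_j$ then come from a bit allocation problem. This step relies on Zador's theorem and, for $r<1$, on the distortion mismatch theorem of Graf, Luschgy and Pagès [6]. Theirs is the only proof of the full theorem known to us, though we have not been able to consult the monograph [13]. Remainder estimates for more special expansions appear in Kühn and Linde [8], Dzhaparidze and van Zanten [4] and Ndaoud [14].

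Two observations make all these tools unnecessary for the bounds. First, the remainder can be estimated in one piece by expanding the time parameter in a suitable base $q$. The two regimes differ only in the value of $q$. Second, no allocation problem has to be solved. One may give all $m$ coefficients the same number $m^A$ of levels, and the crudest scalar estimate is then enough. The theorem also asserts that the particular design of [11] attains the bounds. For that assertion alone we quote the rate of scalar quantization of the normal law, as is done in [11].

The ingredients are classical. Lemma 1 is an inequality of the type of Salem and Zygmund [15] and a special case of the bound of Dudley [3]. We prove it directly by Kolmogorov's chaining. The interpolation (2.3) already occurs in [11], where it serves only to prove continuity of the paths.

Section 2 contains the proof. It is followed by a complement, not needed for the proof, which shows that the rates can always be improved. Section 3 gives exact rates in some examples.

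We write $[x]$ for the integer part of $x$. The relation $x_n\sim y_n$ means that $x_n/y_n\to1$, and $x_n\approx y_n$ that this ratio stays between two positive constants.

## 2. High-resolution product quantization

Let $(f_j)_{j\ge1}$ be admissible for $X$, and put $[f]_a=\sup_{s\ne t}|f(s)-f(t)|/|s-t|^a$, with the Euclidean distance on $I$. The hypotheses of [11] are that, for all $j\geq 1$,

**(A1)** $\|f_j\|\le C_1w_j$, where $w_j:=j^{-\vartheta}\log(1+j)^\gamma$, $\vartheta>1/2$ and $\gamma\ge0$;

**(A2)** $[f_j]_a\le C_2j^b$, where $a\in(0,1]$ and $b\in\mathbb R$.

The letter $C$ stands for varying positive constants that depend only on $T,d,r$ and the parameters in (A1) and (A2). Set
$$
R_m:=\frac{\log(1+m)^\beta}{m^{\vartheta-1/2}},\qquad
\beta:=\begin{cases}\gamma+1/2&\text{if } b+\vartheta>0,\\ \gamma&\text{if } b+\vartheta\le0.\end{cases}
$$
With $\eta_j:=\xi_j-\widehat\xi_j$, every product quantization satisfies
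$$
\|X-\widehat X\|_r\le C\Big\|\sum_{j\le m}\eta_jf_j\Big\|_r+C\Big\|\sum_{j>m}\xi_jf_j\Big\|_r. \tag{2.1}
$$
Divide $[-\sqrt n,\sqrt n]$ into $n$ equal intervals. Every real $x$ lies within $(1+x^2)/\sqrt n$ of one of their midpoints. Taking $n=N_j$, the optimality of $\widehat\xi_j$ gives
$$
\|\eta_j\|_r\le CN_j^{-1/2}. \tag{2.2}
$$

The second term in (2.1) is handled by the following inequality.

**Lemma 1.** *Let $\alpha\in(0,1]$ and let $q\ge2$ be an integer. Suppose that finitely many functions $g_j\in\mathcal C(I)$ satisfy $\|g_j\|\le u_j$ and $[g_j]_\alpha\le q^\alpha u_j$. Then, for every $r\in(0,\infty)$,*
$$
\Big\|\sum_j\xi_jg_j\Big\|_r\le K\sqrt{\log q}\,\Big(\sum_ju_j^2\Big)^{1/2},\qquad K=K(\alpha,r,T,d).
$$

**Proof.** We may assume $r\ge2$. Put $Z=\sum_j\xi_jg_j$ and $\sigma^2=\sum_ju_j^2$. For $t\in[0,T)^d$, let $t_k=Tq^{-k}[q^kt/T]$, coordinate by coordinate. By continuity,
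$$
Z(t)=\sum_{k\ge1}D_k(t),\qquad D_1(t):=Z(t_1),\quad D_k(t):=Z(t_k)-Z(t_{k-1})\quad(k\ge2).
$$
For $k\ge2$ we have $q|t_k-t_{k-1}|\le T\sqrt d\,q^{2-k}\le C2^{-k}$. Hence, for every $k\ge1$, the centered normal variable $D_k(t)$ has standard deviation at most $C\sigma2^{-\alpha k}$.

Since $t_k$ determines $t_{k-1}$, there are at most $q^{kd}$ different variables $D_k(t)$. Take $p=rk\log_2q\ge r$, so that $q^{kd/p}=2^{d/r}$. Bounding a maximum of $p$th powers by their sum and using $\|\xi_1\|_p\le\sqrt p$, we get
$$
\Big\|\max_t|D_k(t)|\Big\|_r\le q^{kd/p}\max_t\|D_k(t)\|_p\le C\sigma2^{-\alpha k}\sqrt{k\log q}.
$$
Summing over $k$ proves the lemma. $\square$

**Theorem 1** ([11, Theorem 1]). *Under* (A1) *and* (A2), *for all $m\ge1$ and $r\in(0,\infty)$,*
$$
\Big\|\sum_{j>m}\xi_jf_j\Big\|_r\le CR_m.
$$

**Proof.** Let $\kappa=(b+\vartheta)_+/a$, and fix $\alpha\in(0,a]$ with $\kappa\alpha<\vartheta-1/2$. By (A1) and (A2),
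$$
|f_j(s)-f_j(t)|\le Cw_j\min\{1,(j^\kappa|s-t|)^a\}\le Cw_j(j^\kappa|s-t|)^\alpha. \tag{2.3}
$$
So the $f_j$ satisfy the hypotheses of Lemma 1 with
$$
q=[m^\kappa]+1,\qquad u_j=Cw_j\max\{1,j/m\}^{\kappa\alpha}. \tag{2.4}
$$
Since $2(\vartheta-\kappa\alpha)>1$, we have $\sum_{j>m}u_j^2\le Cmw_m^2$. Lemma 1, applied to the partial sums, and Fatou's lemma give
$$
\Big\|\sum_{j>m}\xi_jf_j\Big\|_r\le Cw_m\sqrt{m\log q}\le CR_m.
$$
The last step holds because $\log q\le C\log(1+m)$ always, and $q=2$ if $b+\vartheta\le0$. $\square$

To state the main theorem in full, we recall the design of [11]. Let $j_0=[e^{\gamma/\vartheta}]$ and $\nu_j=w_{\max\{j,j_0\}}$. This sequence is non-increasing, and $\nu_j\approx w_j$. With $\bar\nu_m=(\nu_1\cdots\nu_m)^{1/m}$, the levels are
$$
N_j=\big[N^{1/m}\nu_j/\bar\nu_m\big],\qquad 1\le j\le m, \tag{2.5}
$$
so their product is at most $N$. The dimension $m=m(N)$, $N\ge3$, is any sequence of positive integers with
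$$
N_m\ge1,\qquad m\le\frac{2\log N}{\log\log N},\qquad m\sim\frac{2\log N}{\log\log N}. \tag{2.6}
$$

**Theorem 2** ([11, Theorem 2]). *Let $X$ have an admissible sequence satisfying* (A1) *and* (A2), *and let $r\in(0,\infty)$.*

(a) *For every $N\ge3$,*
$$
e^{(\mathrm{prod})}_{N,r}(X)\le\frac{C(\log\log N)^{\vartheta+\gamma}}{(\log N)^{\vartheta-1/2}},
$$
*and*
$$
e^{(\mathrm{prod})}_{N,r}(X)\le\frac{C(\log\log N)^{\vartheta+\gamma-1/2}}{(\log N)^{\vartheta-1/2}}\qquad\text{if } b+\vartheta\le0.
$$

(b) *Sequences satisfying* (2.6) *exist, and for each of them the product quantization with levels* (2.5) *attains these rates.*

**Proof.** If $m\approx\log N/\log\log N$, then
$$
R_m\approx\frac{(\log\log N)^{\vartheta+\beta-1/2}}{(\log N)^{\vartheta-1/2}},
$$
which is the asserted rate in both regimes. By (2.1) and Theorem 1, it therefore suffices to show, for such an $m$, that $\|\sum_{j\le m}\eta_jf_j\|_r\le CR_m$.

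(a) Fix an integer $A\ge2(\vartheta+1+1/r)$. Let $m$ be the largest integer with $m^{Am}\le N$, and take $N_1=\dots=N_m=m^A$. Then $m\approx\log N/\log\log N$. Since $\|f_j\|\le C$, (2.2) gives
$$
\Big\|\sum_{j\le m}\eta_jf_j\Big\|_r\le Cm\Big\|\max_{j\le m}|\eta_j|\Big\|_r\le Cm^{1+1/r-A/2}\le Cm^{-\vartheta}\le CR_m.
$$

(b) In place of (2.2), we use the following known property of $L^r$-optimal quantizers of $\mathcal N(0,1)$:
$$
\|\eta_j\|_{\max\{r,1\}}\le C/N_j. \tag{2.7}
$$
For $r\ge1$ this is Zador's theorem [5, Theorem 6.2]. For $r<1$ it is [6, Corollary 3(a)] with $d=s=1$.

Let $m\le2\log N/\log\log N$. We have $\nu_j\le C(m/j)^\vartheta\nu_m$ for $j\le m$, and $m^m/m!\le e^m$. Thus
$$
\bar\nu_m\le C\nu_m\qquad\text{and}\qquad N^{1/m}\ge\sqrt{\log N}\ge\sqrt m/C.
$$
In particular, $N_m\ge1$ holds automatically for large $N$. For the remaining $N$ one may take $m=1$, so (2.6) can be satisfied. Finally, the triangle inequality in $L^{\max\{r,1\}}$, (2.7) and the bound $[x]\ge x/2$ for $x\ge1$ yield
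$$
\Big\|\sum_{j\le m}\eta_jf_j\Big\|_r\le C\sum_{j\le m}\frac{\nu_j}{N_j}\le CmN^{-1/m}\bar\nu_m\le C\sqrt m\,\nu_m\le CR_m.\qquad\square
$$

**Remark.** The estimate in the proof of Theorem 1 shows that the partial sums of $\sum_j\xi_jf_j$ are Cauchy in $L^2_E$. By the Itô–Nisio theorem (see [9]), the a.s. convergence of the series is therefore itself a consequence of (A1) and (A2).

This completes the proof of the theorem of Luschgy and Pagès. They conjectured that its rate is the true one for many processes. We now show that a factor $(\log\log N)^{\vartheta-1/2}$ can always be removed, by applying Lemma 1 to the first term of (2.1) as well.

This requires the errors $\eta_j$ to be symmetric. For $r\ge1$, symmetry follows from the uniqueness theorems of Trushkin [16] and Kieffer [7]. We include an argument valid for all $r>0$.

**Lemma 2.** *Let $r\in(0,\infty)$ and $p=\max\{r,2\}$. The $L^r$-optimal $n$-point codebook of $\mathcal N(0,1)$ is unique, and hence symmetric. Moreover, $\|\eta_j\|_p\le CN_j^{-r/(4p)}$.*

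**Proof.** An optimal quantization is a.s. the nearest-neighbour projection onto its codebook. The codebook has exactly $n$ points $c_1<\dots<c_n$, since an additional point strictly lowers the error. Put $h_i=(c_{i+1}-c_i)/2$ and $h_0=h_n=\infty$. Each $c_i$ minimizes
$$
y\mapsto\int_{c_i-h_{i-1}}^{c_i+h_i}|x-y|^re^{-x^2/2}\,dx.
$$
This function is continuously differentiable, since $|x|^{r-1}$ is locally integrable. Therefore
$$
\int_0^{h_i}x^{r-1}e^{-x^2/2-c_ix}\,dx=\int_0^{h_{i-1}}x^{r-1}e^{-x^2/2+c_ix}\,dx.
$$
Let $(c_i')$ be another optimal codebook, and choose $i$ to maximize $c_i'-c_i$. Then $h_i'\le h_i$ and $h_{i-1}'\ge h_{i-1}$. If $c_i'>c_i$, passing to the second codebook strictly decreases the left side and strictly increases the right side, which is impossible. Hence $c_k'\le c_k$ for all $k$. Exchanging the two codebooks gives uniqueness.

Let $\delta$ be the distance from $0$ to the codebook of $\widehat\xi_j$. From $\delta\le|\xi_j|+|\eta_j|$ and (2.2) we get $\delta\le C$, and so $|\eta_j|\le C+|\xi_j|$ a.s. By the Cauchy–Schwarz inequality and (2.2),
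$$
\mathbb E|\eta_j|^p\le(\mathbb E|\eta_j|^r)^{1/2}(\mathbb E|\eta_j|^{2p-r})^{1/2}\le CN_j^{-r/4}.\qquad\square
$$

Let $l_{n,r}(X)$ denote the infimum of $\|\sum_{j\ge n}\xi_jg_j\|_r$ over all sequences $(g_j)$ admissible for $X$.

**Proposition 1.** *Let $N\ge3$ and $r\in(0,\infty)$.*

(a) *Under the assumptions of Theorem 2,*
$$
e^{(\mathrm{prod})}_{N,r}(X)\le\frac{C(\log\log N)^\beta}{(\log N)^{\vartheta-1/2}}.
$$

(b) *With $n=[\log_2N]$, we have $l_{n+1,r}(X)\le Ce^{(\mathrm{prod})}_{N,r}(X)$.*

**Proof.** (a) We use power-law levels, as in the Hilbert space case (Luschgy and Pagès [10]). Let
$$
p=\max\{r,2\},\qquad B=4p\vartheta/r,\qquad m=\max\{1,[B^{-1}\log N]\},\qquad N_j=[(m/j)^B].
$$
Then $\prod_{j\le m}N_j\le(m^m/m!)^B\le N$. By Lemma 2, the $\eta_j$ are independent and symmetric, and $w_j\|\eta_j\|_p\le Cw_j(j/m)^\vartheta\le Cw_m$.

Next we use the standard Gaussian randomization (Ledoux and Talagrand [9, Chapter 4]). Let $(\xi_j')$ be an independent copy of $(\xi_j)$. The vectors $(\eta_j)$ and $(\eta_j\operatorname{sign}\xi_j')$ have the same law. Jensen's inequality in the variables $|\xi_j'|$ thus gives
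$$
\Big\|\sum_{j\le m}\eta_jf_j\Big\|_p\le\sqrt{\pi/2}\,\Big\|\sum_{j\le m}\xi_j'\eta_jf_j\Big\|_p.
$$
Condition on $(\eta_j)$ and apply Lemma 1 to the functions $\eta_jf_j$, with weights $|\eta_j|u_j$, where $q$ and $u_j$ are given by (2.4). Together with Minkowski's inequality in $L^{p/2}$, this bounds the right side by
$$
C\sqrt{\log q}\,\Big(\sum_{j\le m}w_j^2\|\eta_j\|_p^2\Big)^{1/2}\le Cw_m\sqrt{m\log q}\le CR_m.
$$
Since now $m\approx\log N$, the claim follows from (2.1) and Theorem 1.

(b) Let $\widehat X$ be a product $N$-quantization with respect to any admissible sequence $(g_j)$. Choose a set $J$ of $n$ indices that contains every $j$ with $N_j\ge2$. By Lemma 2, $\widehat\xi_j=0$ when $N_j=1$. Hence $X-\widehat X=U+V$, where $V=\sum_{j\notin J}\xi_jg_j$ is symmetric and independent of $U$. Writing $2V=(U+V)-(U-V)$ gives $\|V\|_r\le C\|X-\widehat X\|_r$. Moving the indices of $J$ to the front preserves admissibility, so $l_{n+1,r}(X)\le\|V\|_r$. $\square$

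## 3. Examples

We combine Proposition 1 with known estimates of the numbers $l_{n,r}(X)$. Their order does not depend on $r$, by the equivalence of Gaussian moments [9, Corollary 3.2].

### 3.1. Fractional Brownian motions and sheets

Let $X$ be the fractional Brownian sheet on $[0,T]^d$ with Hurst index $\rho\in(0,1)$ in every coordinate. By [11, Section 3.1], the Dzhaparidze–van Zanten expansion satisfies (A1) and (A2) with $\vartheta=\rho+1/2$ and $\gamma=(d-1)\vartheta$. Kühn and Linde [8] proved that
$$
l_{n,2}(X)\approx n^{-\rho}(\log n)^{d(\rho+1/2)-\rho}.
$$
The two parts of Proposition 1 therefore match, and
$$
e^{(\mathrm{prod})}_{N,r}(X)\approx\frac{(\log\log N)^{d(\rho+1/2)-\rho}}{(\log N)^\rho}. \tag{3.1}
$$

For $d=1$ one has $e_{N,r}(X)\approx(\log N)^{-\rho}$ (Dereich and Scheutzow [2]), so product quantization loses a factor of exact order $\sqrt{\log\log N}$. For $d=2$, (3.1) is the known order of $e_{N,r}(X)$ (see [11, Section 3.1]), so product quantization is rate-optimal. The same conclusion for $d\ge3$ and $r=1,2$ follows from the quantization rates in the recent preprint of Bilyk, Neumayer and Ullrich [1, Section 5.3].

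### 3.2. The Ornstein–Uhlenbeck process

The stationary Ornstein–Uhlenbeck process on $[0,T]$ has an expansion satisfying (A1) and (A2) with $\vartheta=1$ and $\gamma=0$ [11, Section 3.2]. The eigenvalues of its covariance operator are of order $j^{-2}$. Under these conditions, [12, Proposition 4] gives $l_{n,1}(X)\approx(\log n/n)^{1/2}$. Hence
$$
e^{(\mathrm{prod})}_{N,r}(X)\approx\Big(\frac{\log\log N}{\log N}\Big)^{1/2}.
$$

## References

Statements in [6] and [12] are numbered as in the arXiv versions.

[1] Bilyk, D., Neumayer, S. and Ullrich, T. (2026). The small ball problem for the Brownian sheet: sharp bounds via entropy numbers in $L_\infty$. arXiv:2611.09495.

[2] Dereich, S. and Scheutzow, M. (2006). High-resolution quantization and entropy coding for fractional Brownian motion. *Electron. J. Probab.* **11** 700–722.

[3] Dudley, R.M. (1967). The sizes of compact subsets of Hilbert space and continuity of Gaussian processes. *J. Funct. Anal.* **1** 290–330.

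[4] Dzhaparidze, K. and van Zanten, H. (2005). Optimality of an explicit series expansion of the fractional Brownian sheet. *Statist. Probab. Lett.* **71** 295–301.

[5] Graf, S. and Luschgy, H. (2000). *Foundations of Quantization for Probability Distributions.* Lecture Notes in Math. **1730**. Springer.

[6] Graf, S., Luschgy, H. and Pagès, G. (2008). Distortion mismatch in the quantization of probability measures. *ESAIM Probab. Stat.* **12** 127–153. arXiv:math/0602381.

[7] Kieffer, J.C. (1983). Uniqueness of locally optimal quantizer for log-concave density and convex error weighting function. *IEEE Trans. Inform. Theory* **29** 42–47.

[8] Kühn, T. and Linde, W. (2002). Optimal series representation of fractional Brownian sheets. *Bernoulli* **8** 669–696.

[9] Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces.* Springer.

[10] Luschgy, H. and Pagès, G. (2002). Functional quantization of Gaussian processes. *J. Funct. Anal.* **196** 486–531.

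[11] Luschgy, H. and Pagès, G. (2007). High-resolution product quantization for Gaussian processes under sup-norm distortion. *Bernoulli* **13** 653–671.

[12] Luschgy, H. and Pagès, G. (2009). Expansions for Gaussian processes and Parseval frames. *Electron. J. Probab.* **14** 1198–1221. arXiv:0902.2563.

[13] Luschgy, H. and Pagès, G. (2023). *Marginal and Functional Quantization of Stochastic Processes.* Springer.

[14] Ndaoud, M. (2018). Harmonic analysis meets stationarity: a general framework for series expansions of special Gaussian processes. arXiv:1810.11850.

[15] Salem, R. and Zygmund, A. (1954). Some properties of trigonometric series whose terms have random signs. *Acta Math.* **91** 245–301.

[16] Trushkin, A.V. (1982). Sufficient conditions for uniqueness of a locally optimal quantizer for a class of convex error weighting functions. *IEEE Trans. Inform. Theory* **28** 187–198.
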